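\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\T{\mathrm{T}}
\def\Ric{\mathrm{Ric}}
\def\di{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\vol{\mathrm{vol}}

\begin{document}

\title[Special Einstein metrics on compact conformal products]{A short proof that special Einstein metrics on compact conformal products are warped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give an elementary proof of a theorem of Moroianu and Pilca: a compact Einstein manifold whose metric is special with respect to a conformal product structure is covered by a warped product, and the Weyl connection is exact. The proof uses two formulas for the Ricci tensor, one integration and the de Rham decomposition theorem. It needs neither the theory of locally conformally product manifolds nor any result on conformally Einstein products.
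\end{abstract}
\maketitle

\section{Introduction}

A conformal product structure on a Riemannian manifold $(M,g)$ consists of a Weyl connection $D$ and a non-trivial orthogonal splitting $\T M=T_1\oplus T_2$ preserved by $D$ \cite{bm}. The Lee form of $D$ splits accordingly as $\theta=\theta_1+\theta_2$, and $g$ is called special when at least one of these two summands is closed.

Einstein metrics of this kind were studied by Moroianu and Pilca, first on products of two compact manifolds \cite{mp1}, and then on arbitrary compact manifolds, where they obtained the following result \cite[Thm.~1.1]{mp2}.

\begin{thm}\label{main}
Let $D$ be a conformal product structure on a compact Einstein manifold $(M,g)$ of dimension $n\ge3$, and suppose that $g$ is special. Then there exists $\varphi\in C^\infty(M)$ such that $D$ is the Levi-Civita connection of $e^{2\varphi}g$, which therefore has reducible holonomy. The function $\varphi$ is constant along $T_1$ or along $T_2$, and the universal cover of $(M,g)$ is a warped product.
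\end{thm}

The proof in \cite{mp2} first establishes that $\di\theta=0$. This takes three separate arguments, according to the ranks of $T_1$ and $T_2$, one of which is imported from \cite{mp1}. Exactness is then deduced from the theorem of Belgun, Flamencourt and Moroianu that compact locally conformally product (LCP) manifolds carry no Einstein metric \cite[Thm.~4.5]{bfm}, which rests on Kourganoff's structure theorem \cite{k}. The statement about $\varphi$ comes from \cite[Lemmas 5.2 and 5.3]{m}. More recently, Jiang \cite{j} studied the case of constant sectional curvature, and Lee \cite{l} removed the assumption that $g$ is special when both ranks equal $2$, again by means of \cite{bfm}. Here we keep this assumption, and our aim is to prove Theorem~\ref{main} without any of the above results.

The strategy is to bypass the closedness of $\theta$ and to write down primitives of $\theta_1$ and $\theta_2$. Let $\lambda$ be the Einstein constant. There are three steps.
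\begin{itemize}
\item At every point, $\theta_1$ or $\theta_2$ vanishes. This is a local fact, valid for all ranks (Lemma~\ref{product}).
\item The function $u:=\lambda+\delta\theta_1$ satisfies $\di u=2u\,\theta_1$ (Lemma~\ref{ode}). Thus either $\frac12\ln|u|$ is a global primitive of $\theta_1$, or $u\equiv0$. In the second case one integration gives $\theta_1=0$. The same applies to $\theta_2$.
\item Hence $D$ is exact, and the de Rham theorem turns the pointwise alternative of the first step into a global one.
\end{itemize}

Several ingredients come from earlier work. The formulas of Section~2 are known in equivalent forms \cite{pr,mp1,l}, and we prove them for completeness. The normalization of $f_1$ in Lemma~\ref{product}, and the idea of ending with a tensor of rank at most one which is a multiple of the metric, are taken from \cite[Lemmas 3.1 and 3.2]{mp1}. That paper applies the idea to the Einstein equation on $T_1$, which requires both ranks to be at least $2$. We use the equation on $T_2$ instead, and this removes the restriction. On a warped product, $u$ is the Einstein constant of the fibres with their induced metrics, a classical quantity \cite[Ch.~9, \S J]{besse}, \cite{kk}. The integral formula is Yano's \cite{y}. It is used in Case~3 of \cite[\S4]{mp2} when $T_2$ is a line field. We observe that it works in every rank and, combined with the equation for $u$, makes the LCP theorem unnecessary.

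\section{Preliminaries}

Manifolds are connected and without boundary. We write $\langle\cdot,\cdot\rangle$ for $g$ and use it to identify vectors with $1$-forms. The Levi-Civita connection is $\nabla$, its curvature is $R_{V,W}=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$, and $\delta=-\mathrm{div}$.

\subsection{Conformal product structures}
The {\em Weyl connection} with {\em Lee form} $\theta\in\Omega^1(M)$ is
\begin{equation}\label{weyl}
D_VW=\nabla_VW+\theta(V)W+\theta(W)V-\langle V,W\rangle\theta.
\end{equation}
It is the only torsion-free connection with $Dg=-2\theta\otimes g$. In particular, if $\theta=\di\varphi$, it is the Levi-Civita connection of $e^{2\varphi}g$.

\begin{defn}
A {\em conformal product structure} is a Weyl connection $D$ with an orthogonal $D$-parallel splitting $\T M=T_1\oplus T_2$ into distributions of ranks $n_1,n_2\ge1$. Let $\theta_i$ be the component of $\theta$ in $T_i$. The metric $g$ is {\em special} if $\di\theta_1=0$ or $\di\theta_2=0$.
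\end{defn}

As $D$ has no torsion, both distributions are integrable. Hence $M$ is covered by {\em product charts} $U_1\times U_2$, where the $U_i$ are balls and $T_i=\T U_i$. In such a chart, $X,X'$ always denote vector fields on $U_1$, and $Y,Y',Y''$ vector fields on $U_2$. Since $[X,Y]=0$, the vector $D_XY=D_YX$ lies in $T_1\cap T_2=0$. Therefore
$$X\langle Y,Y'\rangle=-2\theta(X)\langle Y,Y'\rangle,\qquad Y\langle X,X'\rangle=-2\theta(Y)\langle X,X'\rangle.$$
So the conformal class of $g|_{T_i}$ depends only on the point of $U_i$, and we can write
\begin{equation}\label{local}
g=e^{2f_1}g_1+e^{2f_2}g_2,\qquad \theta(X)=-X(f_2),\qquad\theta(Y)=-Y(f_1),
\end{equation}
with $g_i$ a metric on $U_i$ and $f_i\in C^\infty(U_1\times U_2)$. Any summand of $f_i$ which is a function on $U_i$ can be absorbed into $g_i$. We will combine this with the fact that a function $F$ with $XY(F)=0$ for all $X,Y$ is the sum of a function on $U_1$ and a function on $U_2$.

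A superscript $(i)$ refers to the leaves of $T_i$ with their induced metrics. By \eqref{local}, $\theta_i$ is a gradient on each such leaf, so $\nabla^{(i)}\theta_i$ is symmetric. From \eqref{weyl} we read off
\begin{equation}\label{lc}
\begin{gathered}
\nabla_XY=\nabla_YX=-\theta(Y)X-\theta(X)Y,\\
\nabla_XX'=\nabla^{(1)}_XX'+\langle X,X'\rangle\theta_2,\qquad
\nabla_YY'=\nabla^{(2)}_YY'+\langle Y,Y'\rangle\theta_1.
\end{gathered}
\end{equation}
The last two formulas hold for arbitrary sections of $T_1$ and $T_2$ respectively. They give
\begin{equation}\label{ntheta}
\nabla_X\theta_1=\nabla^{(1)}_X\theta_1+\theta(X)\theta_2,\qquad
\langle\nabla_Y\theta_1,Y'\rangle=-|\theta_1|^2\langle Y,Y'\rangle,
\end{equation}
and by taking the trace,
\begin{equation}\label{div}
\delta\theta_1=\delta^{(1)}\theta_1+n_2|\theta_1|^2.
\end{equation}

\subsection{The Ricci tensor}
Only the following two blocks are needed.

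\begin{lemma}\label{ricci}
In every product chart,
\begin{align}
\Ric(X,Y)&=(n-2)X(f_2)Y(f_1)-(n_1-1)XY(f_1)-(n_2-1)XY(f_2),\label{mixed}\\
\Ric|_{T_2}&=\Ric^{(2)}+n_1\big(\nabla^{(2)}\theta_2-\theta_2\otimes\theta_2\big)-(\delta\theta_1)\,g|_{T_2}.\label{block}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lc}, the leaves of $T_2$ have second fundamental form $\langle\cdot,\cdot\rangle\theta_1$, so their Codazzi equation is
$$\langle R_{Y,Y'}Y'',X\rangle=\langle Y',Y''\rangle\langle\nabla_Y\theta_1,X\rangle-\langle Y,Y''\rangle\langle\nabla_{Y'}\theta_1,X\rangle.$$
Tracing in $Y',Y''$, we see that $T_2$ contributes to $\Ric(X,Y)$ the term
$$(n_2-1)\langle\nabla_Y\theta_1,X\rangle=(n_2-1)\big(Y(\theta(X))+\theta(X)\theta(Y)\big)=(n_2-1)\big(X(f_2)Y(f_1)-XY(f_2)\big).$$
By symmetry $T_1$ contributes $(n_1-1)\big(X(f_2)Y(f_1)-XY(f_1)\big)$, and \eqref{mixed} follows.

For \eqref{block}, fix a point and extend a given vector of $T_2$ to a field $Y$ with $\nabla^{(2)}_YY=0$ at that point. There, by \eqref{lc} and $X(|Y|^2)=-2\theta(X)|Y|^2$, we have the $T_1$-components
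\begin{align*}
(\nabla_X\nabla_YY)_{T_1}&=|Y|^2\big(\nabla^{(1)}_X\theta_1-2\theta(X)\theta_1\big),\\
(\nabla_Y\nabla_XY)_{T_1}&=\big(\theta(Y)^2-(\nabla^{(2)}_Y\theta_2)(Y)\big)X-|Y|^2\theta(X)\theta_1.
\end{align*}
Subtracting and tracing in $X$, we see that $T_1$ contributes to $\Ric(Y,Y)$ the term
$$n_1\big((\nabla^{(2)}_Y\theta_2)(Y)-\theta(Y)^2\big)-\big(\delta^{(1)}\theta_1+|\theta_1|^2\big)|Y|^2.$$
By the Gauss equation, $T_2$ contributes $\Ric^{(2)}(Y,Y)-(n_2-1)|\theta_1|^2|Y|^2$. Adding these terms and using \eqref{div} gives \eqref{block}, both sides of which are symmetric.
\end{proof}

\section{Conformal product structures on Einstein manifolds}

In this section $(M,g)$ has dimension $n\ge3$, carries a conformal product structure and satisfies $\Ric=\lambda g$. Compactness is not assumed. With $u:=\lambda+\delta\theta_1$, Equation \eqref{block} becomes
\begin{equation}\label{einstein}
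\Ric^{(2)}+n_1\big(\nabla^{(2)}\theta_2-\theta_2\otimes\theta_2\big)=u\,g|_{T_2}.
\end{equation}
The first lemma comes from the trace-free part of this equation, and the second from its trace.

\begin{lemma}\label{product}
If $g$ is special, then $\theta_1\otimes\theta_2=0$.
\end{lemma}

\begin{proof}
We may suppose that $\di\theta_2=0$ and work in a product chart. Since $XY(f_1)=-\di\theta_2(X,Y)=0$, we can take $f_1\in C^\infty(U_2)$. Then \eqref{mixed} gives
\begin{equation}\label{first}
(n_2-1)XY(f_2)=(n-2)X(f_2)Y(f_1).
\end{equation}
For $n_2=1$ this is the assertion. For $n_2\ge2$, put $c:=\frac{n-2}{n_2-1}>0$ and $w:=e^{cf_1}\in C^\infty(U_2)$. Equation \eqref{first} says that $XY(f_2/w)=0$. After absorbing a function on $U_2$ into $g_2$, we thus have $f_2=\psi w$ with $\psi\in C^\infty(U_1)$, and
$$\theta_1=-w\,\di\psi,\qquad\theta_2=-\frac{\di w}{cw}.$$
It remains to show that $\di w=0$ if $\psi$ is not constant.

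The leaf $\{x\}\times U_2$ has the metric $e^{2sw}g_2$, where $s:=\psi(x)$. By the conformal change formulas \cite[Thm.~1.159]{besse}, we have modulo multiples of $g_2$
$$\Ric^{(2)}\equiv\Ric^{g_2}-(n_2-2)\big(s\nabla^{g_2}\di w-s^2\di w\otimes\di w\big),\qquad
\nabla^{(2)}\theta_2\equiv\nabla^{g_2}\theta_2+\frac{2s}{cw}\di w\otimes\di w.$$
Hence \eqref{einstein} yields
$$s^2(n_2-2)\,\di w\otimes\di w+s\Big(\frac{2n_1}{cw}\di w\otimes\di w-(n_2-2)\nabla^{g_2}\di w\Big)+C\equiv0,$$
where $C$ is a tensor on $U_2$ independent of $s$. If $\psi$ is not constant, then at each point of $U_2$ this holds for a whole interval of values of $s$, so each coefficient of the polynomial is a multiple of $g_2$. The coefficient of $s^2$ if $n_2>2$, or that of $s$ if $n_2=2$, shows that $\di w\otimes\di w$ is a multiple of $g_2$. Its rank is at most $1<n_2$, so $\di w=0$.
\end{proof}

\begin{lemma}\label{ode}
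If $\theta_1\otimes\theta_2=0$, then $\di u=2u\,\theta_1$ on $M$.
\end{lemma}

\begin{proof}
In the interior of the zero set of $\theta_1$ we have $u=\lambda$, and both sides vanish. By continuity, it is enough to consider a product chart on which $\theta_1$ has no zeros. There $\theta_2=0$, so we can take $f_1=0$, and \eqref{einstein} reduces to $\Ric^{(2)}=ue^{2f_2}g_2$.

If $n_2=1$, then $u=0$ on the chart and we are done. Otherwise \eqref{mixed} gives $XY(f_2)=0$, and we can take $f_2\in C^\infty(U_1)$. Then $\Ric^{(2)}=\Ric^{g_2}$, so $ue^{2f_2}$ is a function on $U_2$. It is also a function on $U_1$, by \eqref{div} and $\theta_1=-\di f_2$. It is therefore constant, that is, $\di u=-2u\,\di f_2=2u\,\theta_1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $M$ now be compact and $g$ special. By Lemma~\ref{product}, $\theta_1\otimes\theta_2=0$. This condition is symmetric in the two indices, and it is all that we retain from the assumption that $g$ is special.

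\medskip
{\bf Claim.} The forms $\theta_1$ and $\theta_2$ are exact.

\smallskip
{\it Proof of the Claim.} By symmetry, it suffices to treat $\theta_1$. If $u$ has no zeros, Lemma~\ref{ode} gives $\theta_1=\frac12\di\ln|u|$.

If $u$ has a zero, then $u\equiv0$, because by Lemma~\ref{ode} it solves a homogeneous linear differential equation along every curve. Integrating $\lambda+\delta\theta_1=0$ over $M$, we get $\lambda=0$, and so $\delta\theta_1=0$. Let $A$ be the endomorphism $V\mapsto\nabla_V\theta_1$ of $\T M$. The Ricci identity gives
$$\mathrm{div}(\nabla_{\theta_1}\theta_1)=\Ric(\theta_1,\theta_1)-\langle\theta_1,\di\delta\theta_1\rangle+\tr(A^2)=\tr(A^2).$$
By \eqref{ntheta} and $\theta_1\otimes\theta_2=0$, the endomorphism $A$ preserves $T_1$. It is thus block triangular, and its diagonal blocks are the symmetric endomorphism $\nabla^{(1)}\theta_1$ of $T_1$ and $-|\theta_1|^2\mathrm{Id}_{T_2}$. The divergence theorem, which needs no orientation, now gives
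$$0=\int_M\tr(A^2)\,\vol_g=\int_M\big(|\nabla^{(1)}\theta_1|^2+n_2|\theta_1|^4\big)\,\vol_g.$$
Hence $\theta_1=0$ in this case.\qed

\medskip
Write $\theta_i=\di\varphi_i$ and $\varphi:=\varphi_1+\varphi_2$. Then $D$ is the Levi-Civita connection of $h:=e^{2\varphi}g$. This metric is complete, since $M$ is compact, and has the parallel splitting $T_1\oplus T_2$.

By the de Rham theorem \cite[Ch.~IV, Thm.~6.1]{kn}, a complete simply connected Riemannian manifold with a parallel orthogonal splitting is the Riemannian product of the two leaves through a point. So the universal cover of $(M,h)$ is a product $(M_1,h_1)\times(M_2,h_2)$, with $\T M_i$ the lift of $T_i$. The lift of $\varphi_i$, denoted by the same letter, is a function on $M_i$, and
$$(\di\varphi_1)_x\otimes(\di\varphi_2)_y=0\qquad\text{for all }(x,y)\in M_1\times M_2.$$
Consequently one of the two functions is constant, say $\varphi_2$. Then $\varphi$ is constant along $T_2$. Equivalently, the lift $e^{-2\varphi}h_1+e^{-2\varphi}h_2$ of $g$ is a warped product with base $(M_1,e^{-2\varphi}h_1)$, fibre $(M_2,h_2)$ and warping function $e^{-\varphi}$. This proves Theorem~\ref{main}.\qed

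\begin{remark}
The proof identifies the reducible metric. Suppose that $\theta\not\equiv0$, say $\theta=\theta_1$. Then $u$ has no zeros, and it is positive because
$$2\int_Mu|\theta|^2\,\vol_g=\int_M\langle\di u,\theta\rangle\,\vol_g=\int_M(\delta\theta)^2\,\vol_g\ge0.$$
Thus $D$ is the Levi-Civita connection of $(\lambda+\delta\theta)\,g$. Moreover $\lambda$, being the mean value of $u$, is positive (compare \cite{kk}). By Myers' theorem the simply connected manifolds $M_1$ and $M_2$ are then compact, so $n_1,n_2\ge2$, as stated in \cite[\S1]{mp2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bfm} F.~Belgun, B.~Flamencourt, A.~Moroianu, {\em Weyl connections with special holonomy on compact conformal manifolds}, Doc. Math. (2025), arXiv:2305.06637.

\bibitem{bm} F.~Belgun, A.~Moroianu, {\em Weyl-parallel forms, conformal products and Einstein-Weyl manifolds}, Asian J. Math. {\bf 15} (2011), 499--520.

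\bibitem{besse} A.~L.~Besse, {\em Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{j} X.~Jiang, {\em Conformal product structures on compact manifolds with constant sectional curvature}, arXiv:2605.19818.

\bibitem{kk} D.-S.~Kim, Y.~H.~Kim, {\em Compact Einstein warped product spaces with nonpositive scalar curvature}, Proc. Amer. Math. Soc. {\bf 131} (2003), 2573--2576.

\bibitem{kn} S.~Kobayashi, K.~Nomizu, {\em Foundations of differential geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{k} M.~Kourganoff, {\em Similarity structures and de Rham decomposition}, Math. Ann. {\bf 373} (2019), 1075--1101.

\bibitem{l} J.~W.~Lee, {\em The Faraday form of conformal products: Weyl curvature and four-dimensional Einstein rigidity}, arXiv:2608.29318.

\bibitem{m} A.~Moroianu, {\em Conformally related Riemannian metrics with non-generic holonomy}, J. Reine Angew. Math. {\bf 755} (2019), 279--292.

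\bibitem{mp1} A.~Moroianu, M.~Pilca, {\em Einstein metrics on conformal products}, Ann. Global Anal. Geom. {\bf 65} (2024), arXiv:2311.03744.

\bibitem{mp2} A.~Moroianu, M.~Pilca, {\em Conformal product structures on compact Einstein manifolds}, arXiv:2504.07886.

\bibitem{pr} R.~Ponge, H.~Reckziegel, {\em Twisted products in pseudo-Riemannian geometry}, Geom. Dedicata {\bf 48} (1993), 15--25.

\bibitem{y} K.~Yano, {\em On harmonic and Killing vector fields}, Ann. of Math. {\bf 55} (1952), 38--45.

\end{thebibliography}

\end{document}
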